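\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\hat}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\RB}{\operatorname{RB}}
\newcommand{\umu}{\underline{\mu}}

\begin{document}

\title{Testing for Weak Instruments in Two-Step\\ and Iterated GMM Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \citet{W25} bounded the Nagar bias of linear generalized method of moments (GMM) estimators that have one endogenous regressor and a weight matrix with a nonrandom limit. We remove both restrictions. For one-step, two-step, multi-step and iterated GMM with any number of endogenous regressors, we find the best constant in the bias bound. We then bound the distance between the Nagar bias of the efficient estimators and the actual mean of their weak-instruments limits. To keep the actual relative bias below $\tau$, a concentration parameter of order $1/\tau+\log\kappa$ is sufficient for a given quality of the first step, where $\kappa$ measures the departure from homoskedasticity. A grouped-data design shows that the logarithmic term is necessary. We give asymptotically valid tests for both notions of bias, based on a family of generalized effective F-statistics.
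\end{abstract}

\noindent{\small\textbf{Keywords:} Instrumental variables, weak instruments, heteroskedasticity, efficient GMM, Nagar bias}

\noindent{\small\textbf{JEL Codes:} C12, C26}

\section{Introduction}

A first-stage F-statistic is usually reported as evidence that an instrumental variables estimator has little bias. For two-stage least squares (2SLS) under homoskedasticity, the justification comes from \citet{SS97} and \citet{SY05}. \citet{MOP13}, henceforth MOP, allowed for heteroskedasticity, clustering and serial correlation. They showed that the \citet{N59} bias of 2SLS, relative to a benchmark, is at most $1/\mu^2$, where the concentration parameter $\mu^2$ can be tested with their effective F-statistic. Theorem 1 of \citet{W25} gives the same bound for every linear GMM estimator with one endogenous regressor whose weight matrix converges to a constant. \citet{LM25} treat 2SLS with several endogenous regressors.

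These results leave out the efficient estimators of \citet{H82}. Their weight matrices depend on a preliminary estimate, which remains random in the limit when instruments are weak. \citet{W25} notes this gap and suggests fixing the parameter in the weight matrix at a hypothesized value. In their two-sample analysis, \citet{KGW26} likewise supply an effective F-statistic for the one-step estimator only. We know of no bias-based weak-instruments test for the feasible two-step or iterated estimator.

This paper extends the bias bound and the test to these estimators, with $p$ endogenous regressors and $k>p$ instruments. Theorem \ref{thm:nagar} gives the best constant in the Nagar bound for every number of steps. When $p=1$, the constant equals one for three or more steps and for the iterated estimator. For the two-step estimator it equals
\[
\sqrt{1+\frac{(\kappa_0-1)^2}{2k\kappa_0}},
\]
where $\kappa_0$ is the condition number of the first-step weight matrix relative to the efficient one.

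One would prefer a bound on the actual asymptotic bias that holds for every error covariance. For efficient GMM no such bound exists. Theorem \ref{thm:lower} shows that the relative bias can be arbitrarily large at any value of $\mu^2$, even after an efficient first step. Theorem \ref{thm:actual} gives the replacement. For bounded $\kappa_0$, the Nagar approximation is accurate to order $\mu^{-4}$ once $\mu^2$ exceeds a multiple of $\log\kappa$, where $\kappa$ is a heteroskedasticity index. By Theorem \ref{thm:lower}, the order $\log\kappa$ cannot be improved. Theorem \ref{thm:test} turns the bounds into tests.

Several ingredients are borrowed. The bias criterion and the minimum-eigenvalue statistic for $p>1$ follow \citet{LM25}, who also maximize the Nagar bias of 2SLS for a given error covariance. The formula for the second-order bias of two-step GMM is the Gaussian-limit version of one in \citet{NS04}. The random limit of the two-step weight matrix appears in \citet{SW00}, and \citet{HL21} study iterated GMM as a contraction under strong identification. The validity of Nagar expansions goes back to \citet{S74}, and \citet{SkW18} give the exact 2SLS bias under homoskedasticity. Our contributions are the sharp constants, the error bound that is uniform in the covariance and the number of steps, the lower bound, and the resulting tests.

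Section \ref{sec:model} sets out the model. Section \ref{sec:main} contains the bias bounds and the tests, Section \ref{sec:group} the grouped-data design, and Section \ref{sec:practice} some guidance on implementation. Proofs are in the Appendix.

\section{Model, Assumptions and F-Statistics}\label{sec:model}

After partialling out exogenous regressors, the model is
\[
y=X\beta+u,\qquad X=Z\pi_n+V,
\]
where $X$ is $n\times p$, $Z$ is $n\times k$ and $k>p$. The reduced-form error is $v_0=u+V\beta$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\sigma_{\min}$ for the smallest singular value, and $\cond$ for the ratio of the largest to the smallest eigenvalue.

\begin{assumption}\label{ass}
As $n\to\infty$, with $Q_{zz}$, $W$, $\hat W$, $\Omega_n$ and $\Omega_0$ symmetric positive definite:
\begin{enumerate}
\item $Z'Z/n\overset{p}{\to}Q_{zz}$, and $\pi_n=Q_{zz}^{-1}\Pi/\sqrt n$ for a fixed $k\times p$ matrix $\Pi$.
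\item $n^{-1/2}Z'(v_0,V)\overset{d}{\to}(\psi_0,\Psi)$, where $\operatorname{vec}(\psi_0,\Psi)\sim N(0,W)$.
\item $\hat W\overset{p}{\to}W$, and the first-step weight matrix satisfies $\Omega_n\overset{p}{\to}\Omega_0$.
\end{enumerate}
\end{assumption}

For $b\in\R^p$, let $t_b=(1,-b')'$ and
\[
S(b)=\Var(\psi_0-\Psi b)=(t_b'\otimes I_k)W(t_b\otimes I_k).
\]
A hat on a function of $(W,\Omega_0)$ means that $(\hat W,\Omega_n)$ is substituted. The usual matrix $n^{-1}\sum_i(y_i-x_i'b)^2z_iz_i'$ has the form $\hat S(b)$, and so do its clustered and fixed-bandwidth kernel versions. With $\hat\beta(\Omega)=(X'Z\Omega Z'X)^{-1}X'Z\Omega Z'y$, the $m$-step estimators are
\[
\hat\beta_1=\hat\beta(\Omega_n),\qquad \hat\beta_m=\hat\beta\big(\hat S(\hat\beta_{m-1})^{-1}\big),\quad m\ge2 .
\]
The iterated estimator $\hat\beta_\infty$ is any measurable solution of $b=\hat\beta(\hat S(b)^{-1})$. Since $\cond\hat S(b)\le\cond\hat W$, the right side is bounded and continuous in $b$, so a solution exists by Brouwer's theorem. The estimators in \citet{W25} are those with $m=p=1$.

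For a weight matrix $\Omega$, put $\Phi_\Omega=\E[\Psi'\Omega\Psi]$. The concentration parameter and the generalized effective F-statistic are
\[
\mu_\Omega^2=\lambda_{\min}\big(\Phi_\Omega^{-1}\Pi'\Omega\Pi\big),\qquad
\hat F_{\rm geff}(\Omega)=\lambda_{\min}\big(\hat\Phi_\Omega^{-1}X'Z\Omega Z'X/n\big).
\]
For the efficient weights we write
\[
\mu^2(b)=\mu^2_{S(b)^{-1}},\qquad \umu^2=\inf_b\mu^2(b),\qquad \hat F(b)=\hat F_{\rm geff}\big(\hat S(b)^{-1}\big).
\]
From now on $\Omega=\Omega_0$ if $m=1$ and $\Omega=S(\beta)^{-1}$ if $m\ge2$, and $\mu=\mu_\Omega$. The relative size of a bias vector $x$ is
\[
\RB(x)=\sqrt{x'\Phi_\Omega x\,/\tr(\Omega S(\beta))}.
\]
For $p=1$ this is $|x|$ divided by the benchmark bias of MOP and \citet{W25}.

Two indices enter the results. The first, $\kappa_0=\cond(\Omega_0S(\beta))$, equals one when the first-step weight is efficient. The second is
\[
\kappa=\inf\{t:\ \Sigma\otimes Q\preceq W\preceq t\,\Sigma\otimes Q\ \text{ for some positive definite }\Sigma,Q\},
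\]
where $\Sigma$ has order $p+1$ and $Q$ has order $k$. It equals one under homoskedasticity, is continuous in $W$, and does not depend on $\beta$. It is unchanged by nonsingular linear transformations of the instruments or of $(y,X)$.

\section{Weak-Instruments Bias and Tests for Efficient GMM}\label{sec:main}

Let $\xi=\psi_0-\Psi\beta$ and $\Gamma=\Pi+\Psi$, and define
\[
T(\delta)=\big(\Gamma'S(\beta+\delta)^{-1}\Gamma\big)^{-1}\Gamma'S(\beta+\delta)^{-1}\xi .
\]

\begin{lem}\label{lem:limit}
Under Assumption \ref{ass}, $\hat\beta_m-\beta\overset{d}{\to}\beta_m^*$ for finite $m$, where
\[
\beta_1^*=(\Gamma'\Omega_0\Gamma)^{-1}\Gamma'\Omega_0\xi,\qquad \beta_m^*=T(\beta^*_{m-1}).
\]
The sequence $\hat\beta_\infty-\beta$ is tight. Each of its limit points $\beta_\infty^*$, taken jointly with $(\xi,\Gamma)$, satisfies $\beta_\infty^*=T(\beta_\infty^*)$.
\end{lem}
\begin{proof}
We have $n^{-1/2}Z'(u,X)\overset{d}{\to}(\xi,\Gamma)$, and $\Gamma$ has full rank almost surely. Tightness follows from
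\[
\sup_b\big\|\hat\beta(\hat S(b)^{-1})-\beta\big\|\le(\cond\hat W)^{1/2}\|Z'u\|/\sigma_{\min}(Z'X).
\]
The other claims follow from the continuous mapping theorem.
\end{proof}

Below, $\beta^*_\infty$ is any random solution of this fixed-point equation. We call $\E[\beta_m^*]$ the actual bias.

\subsection{Nagar Bias Approximation}

Let $\Pi$ have rank $p$. Replace $\Pi$ by $\Pi/s$ and expand $\beta_m^*$ in powers of $s$. For $m=\infty$, use the solution that tends to zero with $s$. The Nagar bias $N_m$ is the expectation of the coefficient of $s^2$.

It is convenient to use \emph{standardized coordinates}. Premultiply $\xi$, $\Psi$ and $\Pi$ by $\Omega^{1/2}$, postmultiply $\Psi$ and $\Pi$ by $\Phi_\Omega^{-1/2}$, and premultiply estimation errors by $\Phi_\Omega^{1/2}$. Transform the weight matrices accordingly. Then
\[
\Omega=I_k,\qquad \E[\Psi'\Psi]=I_p,\qquad \sigma_{\min}(\Pi)=\mu,\qquad \RB(x)=\|x\|/\sqrt{\tr\Var(\xi)},
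\]
and $\Var(\xi)=I_k$ if $m\ge2$. In these coordinates, let $\psi_j$ be column $j$ of $\Psi$ and put
\[
C_j=\E[\psi_j\xi'],\quad A=(\Pi'\Pi)^{-1},\quad H=A\Pi',\quad M=I_k-\Pi H,\quad \tilde H=(\Pi'\Omega_0\Pi)^{-1}\Pi'\Omega_0 .
\]

\begin{thm}\label{thm:nagar}
Sharp Nagar Bias Bound. For $1\le m\le\infty$, in standardized coordinates,
\begin{equation}\label{eq:N}
N_m=A\,\E[\Psi'M\xi]-H\,\E[\Psi H\xi]+1_{(m=2)}\sum_{j=1}^pH(C_j+C_j')M\tilde H'e_j .
\end{equation}
Further, $\RB(N_m)\le\bar B_m/\mu^2$, where
\[
\bar B_1=\sqrt p,\qquad \bar B_m=\frac{\sqrt{k-p+1}+p-1}{\sqrt k}\quad(3\le m\le\infty),
\]
and, with $\varrho^2=(\kappa_0+\kappa_0^{-1})/2$,
\[
\sqrt k\,\bar B_2=
\begin{cases}
\sqrt{k-p+\varrho^2}+(p-1)\varrho, & k\ge2p,\\[2pt]
\sqrt{k-p+1}+(k-p)\varrho+2p-k-1, & k<2p.
\end{cases}
\]
Each $\bar B_m$ is the supremum of $\mu^2\RB(N_m)$ over $(\beta,\Pi,W,\Omega_0)$, with $\kappa_0$ held fixed when $m=2$.
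\end{thm}
\begin{proof}
See Appendix \ref{app:nagar}.
\end{proof}

The case $m=p=1$ is Theorem 1 of \citet{W25}. For $m=2$ the constant is unbounded in $\kappa_0$, so the bound $1/\mu^2$ fails for two-step GMM. When $p=1$, a third step restores it.

\subsection{The Actual Bias}

For finite $m$, the accuracy of $N_m$ depends on how well the first step locates $\beta$. For $m=\infty$, it depends on whether distant fixed points can be excluded. The relevant strength parameter is
\[
\nu^2=\frac{\lambda_{\min}(\Phi_\Omega^{-1}\Pi'\Omega_0\Pi)}{\lambda_{\max}(\Omega_0S(\beta))}\quad(2\le m<\infty),\qquad \nu^2=\umu^2\quad(m=\infty).
\]
In both cases $\nu\le\mu$, and in the first $\nu^2\ge\mu^2/\kappa_0$.

\begin{thm}\label{thm:actual}
Error of the Nagar Approximation. There are an absolute constant $c>0$ and a constant $K$, depending only on $(k,p)$, with the following property. For all $2\le m\le\infty$, all $\beta$, $W$ and $\Omega_0$, and all $\Pi$ of rank $p$, the actual bias exists and
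\begin{equation}\label{eq:rem}
\RB\big(\E[\beta_m^*]-N_m\big)\le K\left(\frac1{\mu\nu^3}+\kappa^2e^{-c\nu^2}\right).
\end{equation}
If $\beta_m^*$ is replaced by the clipped error $\beta_m^*/\max\{1,\RB(\beta_m^*)\}$, then \eqref{eq:rem} holds with $\kappa$ replaced by one.
\end{thm}
\begin{proof}
See Appendix \ref{app:actual}.
\end{proof}

Thus the Nagar bias approximates the mean of the clipped error however heteroskedastic the design is. For the mean itself we obtain the following threshold.

\begin{cor}\label{cor}
There is a constant $K_1$, depending only on $(k,p)$, such that $\RB(\E[\beta_m^*])\le\tau$ whenever
\begin{align}
\mu^2&\ge\max\big\{\bar B_m/\tau+K_1\kappa_0^2,\ K_1\kappa_0\log\kappa\big\}, && 2\le m<\infty,\label{eq:thr}\\
\umu^2&\ge\max\big\{\bar B_\infty/\tau+K_1,\ K_1\log\kappa\big\}, && m=\infty.\label{eq:thrinf}
\end{align}
\end{cor}
\begin{proof}
Let $m$ be finite and $K_1\ge4/c$. Then
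\[
\kappa^2e^{-c\nu^2}\le e^{-c\mu^2/(2\kappa_0)}\le 4\kappa_0^2/(c^2\mu^4).
\]
For $K_1$ large enough, Theorems \ref{thm:nagar} and \ref{thm:actual} bound the relative bias by $\mu^{-2}(\bar B_m+K_1\kappa_0^2/\mu^2)$. Since $\bar B_m\ge1$, we have $\mu^{-2}\le\tau$, so this bound is at most $\mu^{-2}(\bar B_m+\tau K_1\kappa_0^2)\le\tau$. For $m=\infty$, repeat the argument with $\umu$ in place of $\mu$ and $1$ in place of $\kappa_0$.
\end{proof}

The nearly extremal designs in the proof of Theorem \ref{thm:nagar} have $W$ and $\Omega_0$ independent of $\mu$. Letting $\mu\to\infty$ in them shows that the coefficient $\bar B_m$ in \eqref{eq:thr} cannot be reduced.

\subsection{Null Hypothesis of Weak Instruments and Testing Procedure}

Let $m\ge2$. As in MOP, instruments are called weak if the relative bias exceeds $\tau$ at some value of the structural parameter. That value now also determines the weight matrix. Given thresholds $d(b)=d(b,W,\Omega_0)\ge0$, we therefore test
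\[
H_0:\ \mu^2(b)\le d(b)\ \text{ for some }b\in\R^p .
\]
For each of the following choices, $H_0$ contains every $\Pi$ whose relative bias exceeds $\tau$ at some $\beta$. All quantities are evaluated at $\beta=b$.
\begin{enumerate}
\item[(a)] For the Nagar bias, $d(b)=B_m(b)/\tau$, where $B_m(b)$ is the supremum of $\mu^2\RB(N_m)$ over $\Pi$ of rank $p$. A simplified choice is $d(b)=\bar B_m/\tau$.
\item[(b)] For the actual bias with $m<\infty$,
\[
d(b)=\sup\{\mu^2(b):\ \Pi\text{ satisfies }\RB(\E[\beta_m^*])>\tau\},
\]
with $\sup\emptyset=0$. This is at most the right side of \eqref{eq:thr}. For $m=\infty$, take the right side of \eqref{eq:thrinf}.
\end{enumerate}

Let $cv(\alpha,b,d)$ be the largest upper $\alpha$ quantile of $\|g+S(b)^{-1/2}\Psi a\|^2$ over vectors with $\|g\|^2\le d$ and $a'\Phi_{S(b)^{-1}}a=1$. For $p=1$ this is the MOP critical value for the weight $S(b)^{-1}$. We use the intersection-union principle of \citet{B82}, and reject $H_0$ if
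\begin{equation}\label{eq:test}
\hat F(b)>\hat{cv}\big(\alpha,b,\hat d(b)\big)\quad\text{for every }b\in\R^p .
\end{equation}

\begin{thm}\label{thm:test}
Validity of the Test. Let Assumption \ref{ass} hold and let $d(b)$ be one of the thresholds in {\rm(a)} or {\rm(b)}. At every point of $H_0$, the limit superior of the probability of \eqref{eq:test} is at most $\alpha$. For fixed $(W,\Omega_0)$, its limit inferior tends to one as $\sigma_{\min}(\Pi)\to\infty$. If $\alpha\le0.2$, then
\begin{equation}\label{eq:cv}
cv(\alpha,b,d)\le\big(\sqrt d+z_{\alpha/2}\big)^2,
\end{equation}
where $z_{\alpha/2}$ is the upper $\alpha/2$ quantile of the standard normal distribution.
\end{thm}
\begin{proof}
See Appendix \ref{app:test}.
\end{proof}

\section{Grouped-Data IV Model}\label{sec:group}

Let $p=1$, $k\ge2$ and $\beta=0$, and let the instruments be indicators of $k$ equally sized groups. Only the first group is informative, so $\Pi=\ell e_1$ with $\ell>0$. The limiting errors are
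\[
\xi=(u_1,u_2')',\qquad \Psi=(v_1,\epsilon v_2')',\qquad 0<\epsilon\le1 .
\]
Here $u_1$, $v_1$ and $(u_2,v_2)$ are independent, $u_1$ and $v_1$ are $N(0,1)$, and $u_2$ and $v_2$ are jointly normal, each $N(0,I_{k-1})$, with $\E[u_2v_2']=\frac12I_{k-1}$. The first step is 2SLS, which amounts to $\Omega_0=I_k$. It is efficient because $S(0)=I_k$, so $\kappa_0=1$.

\begin{thm}\label{thm:lower}
Necessity of the Logarithmic Term. In this design,
\[
\frac1\epsilon\le\kappa\le\frac6\epsilon,\qquad \mu^2=\frac{\ell^2}{1+(k-1)\epsilon^2},\qquad \umu^2\ge\frac{\ell^2}{2k}.
\]
Fix $\gamma\in(0,1)$ and $2\le m<\infty$. As $\epsilon\to0$,
\[
\RB(\E[\beta_m^*])\to\infty\quad\text{uniformly over }\ \ell^2\le\gamma\log(1/\epsilon).
\]
For $m=\infty$, the same holds for the larger of the relative biases of the smallest and the largest fixed point.
\end{thm}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

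Together with Corollary \ref{cor}, this determines the order of the instrument strength needed to control the actual bias. For $p=1$, finite $m\ge2$ and an efficient first step, the worst-case requirement on $\mu^2$ is of order $1/\tau+\log\kappa$ for small $\tau$.

The cause is the estimated weight matrix. When the first-stage mean of the informative group happens to be near zero, the first-step estimate is large. The next weight matrix then approximates the inverse first-stage variance and favours the uninformative groups, whose own IV estimates are of order $1/\epsilon$.

In this design the limit of $\inf_b\hat F(b)$ is at least $(\ell+v_1)^2/(2k)$. It exceeds any given constant with probability close to one when $\ell$ is large. Hence no critical value depending only on $(k,\alpha,\tau)$ makes $\inf_b\hat F(b)$ a valid test for the actual bias.

\section{Considerations for Practice}\label{sec:practice}

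For $p=1$ and $m\ge3$, the simplified test needs no tables. By \eqref{eq:cv}, the null of a relative Nagar bias above $10\%$ can be rejected at the $5\%$ level whenever
\[
\inf_b\hat F(b)>26.3 ,
\]
for any number of instruments. The search over $b$ is one-dimensional. With $\hat W_2$ the first-stage block of $\hat W$, the inequality $\hat F(b)>f$ holds exactly when
\[
\tr\big\{\operatorname{adj}(\hat S(b))\,(Z'XX'Z/n-f\hat W_2)\big\}>0,
\]
and the left side is a polynomial in $b$ of degree at most $2k-2$. The less conservative threshold in (a) is also explicit in this case. By \eqref{eq:N}, $B_m(b)$ is the maximum of $|\tr C_1-2\lambda|/\sqrt k$ over the eigenvalues $\lambda$ of $(C_1+C_1')/2$. For $m=2$ the simplified threshold must include the factor $\bar B_2$.

The robust F-statistic is the limit of $\hat F(b)$ as $|b|\to\infty$. A large value is therefore necessary for rejection, but it does not control the Nagar bias of efficient GMM. To see this, allow $\epsilon>1$ in Section \ref{sec:group}. The concentration parameter of the robust F-statistic is $\ell^2/k$, whereas \eqref{eq:N} gives $\RB(N_m)\ge\epsilon^2/(2\sqrt k\,\ell^2)$. Both diverge if $\epsilon=\ell^2\to\infty$.

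If distant values of $b$ prevent rejection, one can follow \citet{BB94}. Impose \eqref{eq:test} at level $\alpha-\alpha_1$, but only on an Anderson--Rubin confidence set of level $1-\alpha_1$. By Bonferroni's inequality and the proof of Theorem \ref{thm:test}, this tests the smaller null $\mu^2(\beta)\le d(\beta)$ at level $\alpha$. That null suffices for the Nagar bias at the true $\beta$, and for the actual bias when $m$ is finite.

\section{Concluding Remarks}

The bias bound behind the generalized effective F-statistic extends, with sharp constants, to efficient GMM and to several endogenous regressors. For the actual bias, the required instrument strength also grows with the logarithm of the heteroskedasticity index.

We have not determined the best constant multiplying $\log\kappa$. The constants $K$ and $K_1$ produced by our proof are too large for use in applications. For finite $m$, the threshold in (b) avoids them, but it must be computed numerically. As in the earlier literature, all biases refer to the weak-instruments limit distribution, and the validity of the tests is pointwise.

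\appendix
\section*{Appendix}
\setcounter{section}{1}

In Appendices \ref{app:nagar} and \ref{app:actual} we use standardized coordinates, and write $S(\delta)=\Var(\xi-\Psi\delta)$ for the variance at the parameter value with error $\delta$. Replacing $\Pi$ by $\Pi/s$ has the same effect as replacing $(\xi,\Psi)$ by $(s\xi,s\Psi)$ while keeping the function $S(\cdot)$ fixed. We denote the resulting map by $T_s$ and the resulting estimation errors by $\beta_m^*(s)$.

\subsection{Proof of Theorem \ref{thm:nagar}}\label{app:nagar}

\emph{The expansion.} Write $\beta_m^*(s)=sL+s^2P+\cdots$, and write the weight matrix of the last step as $I+s\dot\Omega+\cdots$. For $m=\infty$ the expansion exists by the implicit function theorem, because $T_0\equiv0$. The first-order condition is
\[
(\Pi+s\Psi)'(I+s\dot\Omega+\cdots)\{s\xi-(\Pi+s\Psi)\beta_m^*(s)\}=0 .
\]
Matching powers of $s$ gives
\[
L=H\xi,\qquad P=A\Psi'M\xi-H\Psi H\xi+H\dot\Omega M\xi .
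\]
For $m=1$ we have $\dot\Omega=0$. For $m\ge2$,
\[
S(\delta)^{-1}=I+\sum_j\delta_j(C_j+C_j')+O(\|\delta\|^2),
\]
so $\dot\Omega=\sum_j\tilde L_j(C_j+C_j')$, where $\tilde L$ is the linear term of the preceding step. This term is $\tilde H\xi$ for $m=2$ and $H\xi$ for $m\ge3$. Since $\Var(\xi)=I$ and $MH'=0$, taking expectations gives \eqref{eq:N}.

\emph{A Gram matrix bound.} Fix a unit vector $a\in\R^p$. Put $h=H'a$ and $h_j=H'e_j$. Let $F=M\tilde H'$ if $m=2$ and $F=0$ otherwise, with columns $f_j$. Then \eqref{eq:N} reads
\[
a'N_m=\sum_j\E[\psi_j'G_j\xi],\qquad G_j=(Aa)_jM-hh_j'+hf_j'+f_jh' .
\]
Let $Y=(G_1\xi,\dots,G_p\xi)$ and $\Delta=\E[Y'Y]$. Let $o_1,\dots,o_p$ be orthonormal eigenvectors of $\Delta$. Since $\E\|\Psi o_j\|^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gram}
a'N_m=\sum_j\E[(\Psi o_j)'(Yo_j)]\le\tr\Delta^{1/2}.
\end{equation}
We will use $\|h\|^2=a'Aa\le\mu^{-2}$, $\|Aa\|\le\mu^{-2}$ and $h_i'h_j=A_{ij}$.

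\emph{One step.} Let $S=\Var(\xi)$. As $Mh=0$,
\[
\Delta=\tr(MS)Aaa'A+(a'Aa)HSH' .
\]
Because $H'H\preceq\mu^{-2}(I-M)$, we get $\tr\Delta\le\mu^{-4}\tr S$. The inequality $\tr\Delta^{1/2}\le(p\tr\Delta)^{1/2}$ then gives the constant $\bar B_1$.

\emph{Two or more steps.} Now $\Delta_{ij}=\tr(G_i'G_j)$. Split $\R^k$ into the column space of $\Pi$ and its orthogonal complement. The four terms of $G_j$ occupy the four different blocks, so
\begin{equation}\label{eq:Delta}
\Delta=(k-p)Aaa'A+(a'Aa)(A+2F'F).
\end{equation}
For $m=2$, $\tilde H\Pi=I$ implies $F'F=\tilde H\tilde H'-A$.

Let $l$ and $\kappa_0l$ be the extreme eigenvalues of $\Omega_0$, so that $\Omega_0^2\preceq(1+\kappa_0)l\,\Omega_0-\kappa_0l^2I$. Put $J=A^{1/2}\Pi'\Omega_0\Pi A^{1/2}$. We obtain the Kantorovich inequality
\[
A^{-1/2}\tilde H\tilde H'A^{-1/2}\preceq(1+\kappa_0)lJ^{-1}-\kappa_0l^2J^{-2}\preceq\frac{(1+\kappa_0)^2}{4\kappa_0}I=\frac{1+\varrho^2}2I .
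\]
Thus $2F'F\preceq(\varrho^2-1)\mu^{-2}\mathcal P$, where $\mathcal P$ projects onto the range of $F'F$. Its rank is at most $r=\min(p,k-p)$. With $w=\mu^2Aa$, so that $\|w\|\le1$,
\[
\mu^4\Delta\preceq I+(k-p)ww'+(\varrho^2-1)\mathcal P .
\]
If $k\ge2p$, use $\mathcal P\preceq I$ and the monotonicity of $\tr\Delta^{1/2}$ to get $\bar B_2$.

If $k<2p$, use Rotfel'd's inequality \citep[Theorem IV.2.14]{Bh97}. It states that $\tr f(D_1+D_2)\le\tr f(D_1)+\tr f(D_2)$ for positive semidefinite $D_1,D_2$ and concave $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Taking $f(x)=\sqrt{1+x}-1$ gives
\[
\mu^2\tr\Delta^{1/2}\le p+(\sqrt{k-p+1}-1)+(k-p)(\varrho-1)=\sqrt k\,\bar B_2 .
\]
For $m\ge3$ we have $F=0$, and the same bounds hold with $\varrho=1$.

\emph{Sharpness.} Take $\beta=0$, $\Pi=\mu(I_p,0)'$ and $a=e_p$. The matrices $G_j$ do not involve the distribution of $\Psi$. Given $\xi$ and $\eta\in(0,1)$, we may therefore choose
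\[
\Psi=\sqrt{1-\eta}\;Y\Delta^{-1/2}+\sqrt{\eta/k}\;\Xi,
\]
where $\Xi$ has independent standard normal entries and is independent of $\xi$. Then $W$ is positive definite and does not depend on $\mu$. Also $\E[\Psi'\Psi]=I$ and $a'N_m=\sqrt{1-\eta}\,\tr\Delta^{1/2}$. It remains to choose $\Var(\xi)$ and $\Omega_0$, and to let $\eta\to0$.

For $m=1$, take $\Omega_0=I$ and $\Var(\xi)=\operatorname{diag}(I_p,\eta I_{k-p})$. Then $\Delta\succeq\mu^{-4}I$ and $\tr\Var(\xi)\to p$, which gives $\sqrt p$. For $m\ge3$, take $\Var(\xi)=I$, so that $\mu^4\Delta=I+(k-p)e_pe_p'$.

For $m=2$, take $\Var(\xi)=I$ and $t^2=(\varrho^2-1)/2$. Let $\Omega_0$ equal
\[
\begin{pmatrix}1&t\\ t&1+2t^2\end{pmatrix}
\]
on each coordinate pair $(j,p+j)$ with $j\le r$, and the identity on the remaining coordinates. The block has eigenvalues on either side of one. Its squared trace divided by four times its determinant is $1+t^2=(1+\kappa_0)^2/(4\kappa_0)$, so $\cond\Omega_0=\kappa_0$. Now \eqref{eq:Delta} gives
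\[
\mu^4\Delta=I+(k-p)e_pe_p'+(\varrho^2-1)\operatorname{diag}(I_r,0),
\]
and $\mu^2\tr\Delta^{1/2}=\sqrt k\,\bar B_2$ in both cases. \qed

\subsection{Proof of Theorem \ref{thm:actual}}\label{app:actual}

We show that the estimator is holomorphic in $s$ on a disc whose radius does not depend on $W$ or $m$. Symmetry then removes the odd terms of its expansion. Here a prime denotes the transpose without conjugation, and $K$ may change from line to line.

\begin{lem}\label{lem:pert}
Let $\Pi$ be real with $\sigma_{\min}(\Pi)\ge\sigma>0$. Let $E$, $G$ and $x$ be complex, with $\|E\|\le\sigma/10$ and $\|G-I\|\le1/4$. Put $\Gamma=\Pi+E$. Then $\Gamma'G\Gamma$ is invertible and $\|(\Gamma'G\Gamma)^{-1}\Gamma'Gx\|\le3\|x\|/\sigma$.
\end{lem}
\begin{proof}
Write $\Pi=O\mathcal R$ with $O'O=I$ and $\|\mathcal R^{-1}\|\le1/\sigma$. Then $\Gamma=\tilde O\mathcal R$ with $\|\tilde O-O\|\le0.1$, and $\|\tilde O'G\tilde O-I\|\le0.21+1.21/4<0.52$. The vector in question is $\mathcal R^{-1}(\tilde O'G\tilde O)^{-1}\tilde O'Gx$, and $1.1\cdot1.25/0.48<3$.
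\end{proof}

Write $\xi=U_0z$ and $\psi_j=U_jz$, with $z\sim N(0,I_{k(p+1)})$, and let $U(\delta)=\sum_{j\ge1}\delta_jU_j$. Standardization gives $U_0U_0'=I$ and $\|U(\delta)\|\le\|U(\delta)\|_F=\|\delta\|$, where $\|\cdot\|_F$ is the Frobenius norm. In particular $\|\xi\|\le\|z\|$ and $\|\Psi\|\le\|z\|$. Set $R=\nu/100$ and $\mathcal E=\{\|z\|\le R/2\}$.

\emph{Step 1: holomorphy.} Extend $S(\delta)=(U_0-U(\delta))(U_0-U(\delta))'$ to complex $\delta$. If $\|\delta\|\le1/12$, then $\|S(\delta)-I\|\le2\|\delta\|+\|\delta\|^2<1/5$, so $\|S(\delta)^{-1}-I\|\le1/4$. By Lemma \ref{lem:pert}, $T_s(\delta)$ is holomorphic in $(s,\delta)$ for $|s|\,\|z\|\le R$ and $\|\delta\|\le1/12$, with
\begin{equation}\label{eq:Tb}
\|T_s(\delta)\|\le3R/\mu\le0.03 .
\end{equation}

Suppose $m$ is finite, and scale $\Omega_0$ so that $\|\Omega_0\|=1$. Then $\sigma_{\min}(\Omega_0^{1/2}\Pi)=\nu$. Apply Lemma \ref{lem:pert} with $G=I$ to $\Omega_0^{1/2}(\Pi,s\Psi,s\xi)$. This shows that $\beta_1^*(s)$ is holomorphic and that $\|\beta_1^*(s)\|\le0.03$. By induction, for each $m\ge2$, $\beta_m^*(s)$ is holomorphic and bounded by $3R/\mu$ on the disc $|s|\le R/\|z\|$.

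Suppose $m=\infty$. On the ball $\|\delta\|\le1/24$, Cauchy's estimate and \eqref{eq:Tb} bound the derivative of $T_s$ by $0.03\cdot24<1$. So $T_s$ is a contraction of this ball. Its unique fixed point $\beta_\infty^*(s)$ is the uniform limit of the iterates started at zero. It is therefore holomorphic on the same disc and satisfies the same bound.

\emph{Step 2: no distant fixed points.} Let $m=\infty$ and $z\in\mathcal E$, and let $\delta$ be any real fixed point of $T$. Put
\[
G=S(\delta)^{-1/2},\qquad \Phi=\E[\Psi'G^2\Psi],\qquad t=\|\Phi^{1/2}\delta\|,
\]
with $\delta$ held fixed in the expectation. For every $a$ we have $\|GU(a)\|\le\|GU(a)\|_F=\|\Phi^{1/2}a\|$. Since $G(U_0-U(\delta))$ has orthonormal rows, the singular values of $GU_0$ lie in $[1-t,1+t]$. Hence
\[
\|G\xi\|\le(1+t)\|z\|,\qquad\|G\Psi\Phi^{-1/2}\|\le\|z\|,\qquad\sigma_{\min}(G\Pi\Phi^{-1/2})\ge\umu=\nu .
\]
Lemma \ref{lem:pert}, with identity weight, gives $t=\|\Phi^{1/2}T(\delta)\|\le3(1+t)/200$. Thus $t\le3/197$.

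Next, $G^2=GU_0U_0'G\succeq(1-t)^2I$, so $\Phi\succeq(1-t)^2I$ and $\|\delta\|\le t/(1-t)<1/24$. On $\mathcal E$, therefore, the only real fixed point is the one found in Step 1.

\emph{Step 3: the contribution of $\mathcal E$.} Write $\beta_m^*(s)=\sum_{j\ge1}s^jP_j(z)$. Then $P_j(-z)=(-1)^jP_j(z)$ and $\E[P_2]=N_m$. Cauchy's estimate gives, for all $z$,
\[
\|P_j(z)\|\le(3R/\mu)(\|z\|/R)^j .
\]
On $\mathcal E$ the series converges at $s=1$ and equals $\beta_m^*$. The event $\mathcal E$ is symmetric, so the odd terms have zero expectation on it. The even terms with $j\ge4$ sum to at most $4\|z\|^4/(\mu R^3)$ in norm. Off $\mathcal E$ we have $\|P_2\|\le12\|z\|^4/(\mu R^3)$. Consequently
\begin{equation}\label{eq:good}
\big\|\E[\beta_m^*1_{\mathcal E}]-N_m\big\|\le\frac{12\,\E\|z\|^4}{\mu R^3}\le\frac K{\mu\nu^3}.
\end{equation}

Clipping has no effect on $\mathcal E$, and the clipped error has norm at most $\sqrt k$. Since $\Pr(\mathcal E^c)\le Ke^{-R^2/16}$, the claim for the clipped error follows.

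\emph{Step 4: the contribution of $\mathcal E^c$.} The index $\kappa$ is unchanged by standardization. Suppose that
\[
\Sigma\otimes Q\preceq\Var(\operatorname{vec}(\xi,\Psi))\preceq\kappa\,\Sigma\otimes Q .
\]
If the infimum defining $\kappa$ is not attained, use a slightly larger value and pass to the limit. Each real $S(\delta)$ lies between a multiple of $Q$ and $\kappa$ times that multiple. As $S(0)=I$, we get $\cond Q\le\kappa$ and $\cond S(\delta)\le\kappa^2$. Therefore
\begin{equation}\label{eq:crude}
\|\beta_m^*\|\le\sup_\delta\|T(\delta)\|\le\kappa\|z\|/\sigma_{\min}(\Gamma).
\end{equation}

Let $\Sigma_V$ be the lower $p\times p$ block of $\Sigma$. From $I=\E[\Psi'\Psi]\preceq\kappa\tr(Q)\Sigma_V$ we obtain
\[
\Var(\operatorname{vec}\Psi)\succeq\Sigma_V\otimes Q\succeq(k\kappa^2)^{-1}I .
\]
In distribution, then, $\Gamma=\Gamma_0+(\sqrt k\,\kappa)^{-1}\Xi$, where $\Xi$ has independent standard normal entries and is independent of $\Gamma_0$.

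Let $D_j$ be the distance from column $j$ of $\Gamma$ to the span of the other columns. Then $\sigma_{\min}(\Gamma)^{-2}\le\tr(\Gamma'\Gamma)^{-1}=\sum_jD_j^{-2}$. Given $\Gamma_0$ and the other columns, $k\kappa^2D_j^2$ is noncentral chi-square with $k-p+1\ge2$ degrees of freedom. It is thus stochastically larger than $\chi^2_2$, and so
\begin{equation}\label{eq:inv}
\E\big[\sigma_{\min}(\Gamma)^{-3/2}\big]\le K\kappa^{3/2}.
\end{equation}
H\"older's inequality now gives
\[
\E\big[\|\beta_m^*\|1_{\mathcal E^c}\big]\le K\kappa^2\big(\E[\|z\|^31_{\mathcal E^c}]\big)^{1/3}\le K\kappa^2e^{-R^2/48}.
\]
With \eqref{eq:good}, this proves \eqref{eq:rem}. \qed

\subsection{Proof of Theorem \ref{thm:test}}\label{app:test}

For fixed $b$, each threshold is lower semicontinuous in $(W,\Omega_0)$. In (a) it is a supremum of continuous functions, and the right side of \eqref{eq:thrinf} is continuous. For the remaining threshold in (b), it suffices that $\E[\beta_m^*]$ be continuous at each fixed $\Pi$, since the strict inequality in its definition is then preserved under small perturbations. Write $\operatorname{vec}(\psi_0,\Psi)=W^{1/2}z$. Then $\beta_m^*$ is almost surely continuous in $(W,\Omega_0)$. By \eqref{eq:crude}, \eqref{eq:inv} and H\"older's inequality, its moment of order $5/4$ is locally bounded. Uniform integrability gives the continuity.

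Suppose $\mu^2(b)\le d(b)$. Choose $a$ with $a'\Phi_{S(b)^{-1}}a=1$ and $\|S(b)^{-1/2}\Pi a\|^2=\mu^2(b)$. Then
\[
\hat F(b)\le\frac{a'X'Z\hat S(b)^{-1}Z'Xa}{n\,a'\hat\Phi_{\hat S(b)^{-1}}a}\overset{d}{\to}\|S(b)^{-1/2}\Pi a+S(b)^{-1/2}\Psi a\|^2 .
\]
The limit has a continuous distribution, and its upper $\alpha$ quantile is at most $cv(\alpha,b,d(b))$. The function $cv$ is a maximum of continuous quantiles over a compact set. It is continuous in $(W,d)$ and nondecreasing in $d$. For each $\eta>0$, the estimated critical value therefore exceeds $cv(\alpha,b,d(b))-\eta$ with probability tending to one. Rejection requires the inequality in \eqref{eq:test} at this particular $b$, which proves the claim about size.

The vector $\zeta=S(b)^{-1/2}\Psi a$ is centred Gaussian with $\E\|\zeta\|^2=1$. For any such vector, \citet{SB03} prove that $\Pr(\|\zeta\|^2>x)\le\Pr(\chi_1^2>x)$ for all $x\ge1.54$. The triangle inequality then gives \eqref{eq:cv}. For general $\alpha$, Markov's inequality gives $cv\le(\sqrt d+\alpha^{-1/2})^2$.

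For power, note that $\cond(\Omega_0S(b))\le\cond\Omega_0\cond W$. By Theorem \ref{thm:nagar} and Corollary \ref{cor}, the estimated thresholds and critical values are bounded, uniformly in $b$, by a continuous function of $(\hat W,\Omega_n)$. On the other hand,
\[
\inf_b\hat F(b)\ge\frac{\sigma_{\min}(Z'X)^2}{nk\,\|\hat W\|\cond\hat W}.
\]
The limit of the right side diverges in probability as $\sigma_{\min}(\Pi)\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We use the original coordinates, in which $\RB(x)\ge|x|/\sqrt k$.

\emph{The parameters.} The ratio of the structural to the first-stage variance is $1$ in the first group and $\epsilon^{-2}$ in the others. Comparing diagonal entries in the definition of $\kappa$ gives $\kappa^2\ge\epsilon^{-2}$. Choosing $\Sigma=\operatorname{diag}(1,\epsilon)$ and $Q=\operatorname{diag}(1,\frac38\epsilon I_{k-1})$ gives $\kappa\le6/\epsilon$.

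We have $S(b)=\operatorname{diag}\big(1+b^2,(1-\epsilon b+\epsilon^2b^2)I_{k-1}\big)$. Put
\[
x=\ell+v_1,\qquad\zeta=v_2'u_2,\qquad\Lambda(b)=\frac{1+b^2}{1-\epsilon b+\epsilon^2b^2}.
\]
Then
\begin{equation}\label{eq:Tg}
T(b)=\frac{xu_1+\epsilon\Lambda(b)\zeta}{x^2+\epsilon^2\Lambda(b)\|v_2\|^2},\qquad \mu^2(b)=\frac{\ell^2}{1+(k-1)\epsilon^2\Lambda(b)} .
\end{equation}
The denominator of $\Lambda(b)$ lies between $\frac12$ and $\frac32$ times $1+\epsilon^2b^2$. Hence $\frac23\le\Lambda(b)\le2(1+b^2)$ and $\epsilon^2\Lambda(b)\le2$. This proves the claims about $\mu$ and $\umu$.

\emph{Finite $m$.} Let $q=2^{m-1}-2$, an even integer, and $\theta=(q+2)/(3q+4)\in(\frac13,\frac12]$. Let $\phi$ be the standard normal density. We prove that there is an $a_m>0$ such that, uniformly over $0<\ell\le\log(1/\epsilon)$,
\begin{equation}\label{eq:asym}
\E[\beta_m^*]=(a_m+o(1))\,\epsilon^{\theta-1}\phi(\ell)+O(\log(1/\epsilon)).
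\end{equation}
This suffices, because $\epsilon^{\theta-1}\phi(\ell)\ge\phi(0)\epsilon^{-(1-\gamma)/2}$ when $\ell^2\le\gamma\log(1/\epsilon)$.

With $\Lambda=\Lambda(\beta^*_{m-1})$, write
\[
\beta_m^*=\frac{xu_1}{x^2+\epsilon^2\Lambda\|v_2\|^2}+\frac{\zeta\,w}{\epsilon\|v_2\|^2},\qquad w=\frac{\epsilon^2\Lambda\|v_2\|^2}{x^2+\epsilon^2\Lambda\|v_2\|^2}.
\]
The variable $x$ is independent of $(\xi,v_2)$ and has density at most one. Hence $\E[|x|/(x^2+t)]\le1+\log(1+1/t)$ for $t>0$. As $\Lambda\ge2/3$, the first term has absolute expectation $O(\log(1/\epsilon))$.

To bound $w$, put $D=1+\|\xi\|/|x|$ and $g=2\epsilon|\zeta|D/x^2$. We have $1+|\beta_1^*|\le D$. By \eqref{eq:Tg},
\[
1+|\beta_{j+1}^*|\le D+2\epsilon|\zeta|(1+|\beta_j^*|)^2/x^2 .
\]
Induction gives $1+|\beta_j^*|\le D(1+g)^{2^{j-1}-1}$, and therefore
\begin{equation}\label{eq:w}
w\le\min\big\{1,\ 2\epsilon^2\|v_2\|^2D^2(1+g)^q/x^2\big\}.
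\end{equation}

Let $\mathcal Y\ge1$ denote a polynomial in $\|\xi\|$ and $\|v_2\|$ that depends only on $m$ and may change from line to line. If $|x|>\epsilon^{1/4}$, then $D\le\mathcal Y\epsilon^{-1/4}$ and $g\le\mathcal Y$, so $w\le\mathcal Y\epsilon\|v_2\|^2$. On this region the second term contributes $O(1)$.

If $|x|\le\epsilon^{1/4}$, substitute $x=\epsilon^\theta y$. Here $D\le\mathcal Y/|x|$ and $g\le\mathcal Y\epsilon/|x|^3$, so \eqref{eq:w} gives
\[
w\le\bar w=\min\big\{1,\ \mathcal Y\|v_2\|^2(y^{-4}+y^{-3q-4})\big\},\qquad \int\bar w\,dy\le\mathcal Y\|v_2\|^{2/(3q+4)} .
\]
Since $|\zeta|\le\|\xi\|\|v_2\|$, the function $|\zeta|\,\|v_2\|^{-2}\bar w$ is integrable with respect to $dy$ and the law of $(\xi,v_2)$. It does not depend on $\epsilon$.

Now fix $y\ne0$ and $(\xi,v_2)$ with $u_1\zeta\ne0$, and let $\epsilon\to0$. Put
\[
g_0=\epsilon\zeta u_1/x^3,\qquad b_j=(u_1/x)\,g_0^{2^{j-1}-1}.
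\]
Then $|g_0|\to\infty$ because $\theta>1/3$, and
\[
\epsilon^2b_{m-1}^2/x^2=u_1^{q+2}\zeta^q/y^{3q+4}
\]
does not depend on $\epsilon$. It follows that $|b_j|\to\infty$ and $\epsilon b_j\to0$ for $j\le m-1$, and that $\epsilon b_j/x\to0$ for $j<m-1$.

We have $\beta_1^*\sim b_1$. If $\beta_j^*\sim b_j$ with $j\le m-1$, then $\Lambda(\beta_j^*)\sim b_j^2$. For $j<m-1$, \eqref{eq:Tg} then gives $\beta_{j+1}^*\sim\epsilon\zeta b_j^2/x^2=b_{j+1}$. By induction,
\[
w\to\frac t{t+y^{3q+4}},\qquad t=\|v_2\|^2u_1^{q+2}\zeta^q .
\]
On the region $|x|\le\epsilon^{1/4}$, the density of $x$ is $\phi(\ell)(1+o(1))$, uniformly in $x$ and $\ell$. Dominated convergence gives \eqref{eq:asym} with
\[
a_m=\E\Big[\frac{\zeta\,t^{1/(3q+4)}}{\|v_2\|^2}\Big]\int_{\R}\frac{dy}{1+y^{3q+4}} .
\]
Given $(u_1,v_2)$, the variable $\zeta$ is normal with positive mean $\|v_2\|^2/2$. The expression in brackets is odd and increasing in $\zeta$. Hence $a_m>0$.

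\emph{The iterated estimator.} Consider the event
\[
1\le x\le2,\qquad|u_1|\le1,\qquad\|v_2\|\le1,\qquad6\le\zeta\le7 .
\]
Its probability is at least $c_1\phi(\ell)$, where $c_1>0$ depends only on $k$. Let $\epsilon\le1/70$. On this event $|T(b)|\le1+70\epsilon\le2$ for $|b|\le2$, so $T$ has a fixed point in $[-2,2]$. Also
\[
\epsilon T(1/\epsilon)\ge\frac{6-2\epsilon}{5+\epsilon^2}>1 .
\]
As $T$ is bounded and continuous, it has another fixed point above $1/\epsilon$.

The largest and the smallest fixed point are both integrable by Theorem \ref{thm:actual}. Their means differ by at least $c_1\phi(\ell)(1/\epsilon-2)$, which diverges uniformly over $\ell^2\le\gamma\log(1/\epsilon)$. \qed

\begin{thebibliography}{99}

\bibitem[Berger(1982)]{B82} Berger, R. L. (1982): ``Multiparameter Hypothesis Testing and Acceptance Sampling,'' \emph{Technometrics}, 24, 295--300.

\bibitem[Berger and Boos(1994)]{BB94} Berger, R. L. and D. D. Boos (1994): ``P Values Maximized Over a Confidence Set for the Nuisance Parameter,'' \emph{Journal of the American Statistical Association}, 89, 1012--1016.

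\bibitem[Bhatia(1997)]{Bh97} Bhatia, R. (1997): \emph{Matrix Analysis}, Springer.

\bibitem[Hansen and Lee(2021)]{HL21} Hansen, B. E. and S. Lee (2021): ``Inference for Iterated GMM Under Misspecification,'' \emph{Econometrica}, 89, 1419--1447.

\bibitem[Hansen(1982)]{H82} Hansen, L. P. (1982): ``Large Sample Properties of Generalized Method of Moments Estimators,'' \emph{Econometrica}, 50, 1029--1054.

\bibitem[Kasenally et~al.(2026)]{KGW26} Kasenally, F., R. Guan and F. Windmeijer (2026): ``Two-Sample IV: Efficient Two-Step Estimation and Tests for Overidentification and Weak-Instruments,'' arXiv:2606.20240.

\bibitem[Lewis and Mertens(2025)]{LM25} Lewis, D. J. and K. Mertens (2025): ``A Robust Test for Weak Instruments for 2SLS with Multiple Endogenous Regressors,'' \emph{Review of Economic Studies}, accepted manuscript.

\bibitem[Montiel Olea and Pflueger(2013)]{MOP13} Montiel Olea, J. L. and C. Pflueger (2013): ``A Robust Test for Weak Instruments,'' \emph{Journal of Business \& Economic Statistics}, 31, 358--369.

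\bibitem[Nagar(1959)]{N59} Nagar, A. L. (1959): ``The Bias and Moment Matrix of the General k-Class Estimators of the Parameters in Simultaneous Equations,'' \emph{Econometrica}, 27, 575--595.

\bibitem[Newey and Smith(2004)]{NS04} Newey, W. K. and R. J. Smith (2004): ``Higher Order Properties of GMM and Generalized Empirical Likelihood Estimators,'' \emph{Econometrica}, 72, 219--255.

\bibitem[Sargan(1974)]{S74} Sargan, J. D. (1974): ``The Validity of Nagar's Expansion for the Moments of Econometric Estimators,'' \emph{Econometrica}, 42, 169--176.

\bibitem[Skeels and Windmeijer(2018)]{SkW18} Skeels, C. L. and F. Windmeijer (2018): ``On the Stock--Yogo Tables,'' \emph{Econometrics}, 6, 44.

\bibitem[Staiger and Stock(1997)]{SS97} Staiger, D. and J. H. Stock (1997): ``Instrumental Variables Regression with Weak Instruments,'' \emph{Econometrica}, 65, 557--586.

\bibitem[Stock and Wright(2000)]{SW00} Stock, J. H. and J. H. Wright (2000): ``GMM with Weak Identification,'' \emph{Econometrica}, 68, 1055--1096.

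\bibitem[Stock and Yogo(2005)]{SY05} Stock, J. H. and M. Yogo (2005): ``Testing for Weak Instruments in Linear IV Regression,'' in \emph{Identification and Inference for Econometric Models}, ed. by D. W. K. Andrews and J. H. Stock, Cambridge University Press, 80--108.

\bibitem[Sz\'ekely and Bakirov(2003)]{SB03} Sz\'ekely, G. J. and N. K. Bakirov (2003): ``Extremal Probabilities for Gaussian Quadratic Forms,'' \emph{Probability Theory and Related Fields}, 126, 184--202.

\bibitem[Windmeijer(2025)]{W25} Windmeijer, F. (2025): ``The Robust F-Statistic as a Test for Weak Instruments,'' \emph{Journal of Econometrics}, 247, 105951; arXiv:2309.01637.

\end{thebibliography}

\end{document}
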